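\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\MF}{\operatorname{MF}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\stab}{\operatorname{stab}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Zt}{\mathbb{Z}/2}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of compact generation\\ for matrix factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
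\maketitle

\begin{abstract}
We give a short proof of Dyckerhoff's theorem that the stabilized residue
field is a compact generator for the matrix factorizations, of arbitrary rank,
of an isolated hypersurface singularity. A long exact sequence shows that a
morphism complex is acyclic exactly when its reduction modulo the maximal ideal
is. This turns the theorem into the fact that there is a non-zero linear map
between any two non-zero vector spaces. The argument works in every
characteristic, needs no completeness assumption, and applies to every non-zero
factorization of finite rank.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a regular local algebra $(R,\m)$ over a field $k$, with $R/\m=k$,
and an element $0\ne w\in\m$ which defines an isolated singularity. The matrix
factorizations of $w$ of arbitrary rank form a dg category $\MF^\infty(R,w)$.
Dyckerhoff \cite[Theorem 4.1]{Dyc} proved that its homotopy category is
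compactly generated by one explicit object, the stabilized residue field
$k^{\stab}$. His description of $\MF^\infty(R,w)$ by a dg algebra and his
calculation of its Hochschild invariants rest on this theorem. The purpose of
this note is to prove it by an elementary argument of less than a page.

The difficulty is that Nakayama's lemma fails for modules of infinite rank. We
avoid it by working with the cohomology of the morphism complex $\Hom_R(X,Y)$.
The ideal $\m$ acts nilpotently on this cohomology, whatever the ranks are.
Dividing by one regular parameter at a time, we find that
\[
\Hom_R(X,Y)\text{ is acyclic}
\quad\Longleftrightarrow\quad
X/\m X\text{ or }Y/\m Y\text{ is acyclic.}
\]
We then use this equivalence twice. Let $Y$ be right orthogonal to $k^{\stab}$.
Taking $X=k^{\stab}$ shows that $Y/\m Y$ is acyclic, and taking $X=Y$ shows
that $Y$ is contractible.

Section \ref{sect.mf} fixes the notation and states the one result we quote in
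the proof, the usual orthogonality criterion for generators of a triangulated
category. Section \ref{sect.sing} derives the nilpotence from the Leibniz rule.
In Section \ref{sect.gen} we prove the theorem, and then its version for a
nonlocal ambient ring. Section \ref{sect.app} recovers two further results of
\cite{Dyc} as corollaries.

We close the introduction with a comparison to earlier work. The proof in
\cite{Dyc} uses maximal Cohen--Macaulay approximation and the self-duality of
the Koszul complex to translate the problem into one about $\Tor$ over $R/w$.
That problem is solved by a Homological Nakayama Lemma, whose proof uses two
spectral sequences and theorems of Gruson--Jensen and Kaplansky. A second
route, also indicated in \cite{Dyc}, has two parts. The residue field generates
the singularity category up to summands, by Schoutens \cite{Sch}, Murfet
\cite[Appendix A]{KMV} or Orlov \cite{Orl}. A separate compact generation
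theorem, such as Chen's \cite{Che}, then accounts for the objects of infinite
rank. For complex power series, Tu \cite{Tu} explains the generator through
curved Koszul duality. The proof below needs none of these tools. It uses no
singularity category and no homological algebra over $R/w$, and it treats finite
and infinite rank together.

The individual ingredients are known. Lemma \ref{nilpotent} is standard and is
also used in \cite{Dyc}. Induction along a sequence of elements which act
nilpotently is the familiar method of Koszul objects; see \cite{BIK},
\cite[Appendix A]{KMV} and \cite[Section 4]{DM}. In finite rank, where
Nakayama's lemma is available, the fibre $X/\m X$ is used to detect
contractibility by Polishchuk--Vaintrob \cite[Section 5]{PV} and by Hirano
\cite{Hir}, who also studies supports of tensor products. A graded version
appears in the work of Khovanov--Rozansky \cite{KR}. Proposition \ref{fibre} is
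a counterpart, in arbitrary rank, of the theorems of Huneke--Wiegand \cite{HW}
and Avramov--Buchweitz \cite{AB} on the vanishing of $\Tor$ and $\Ext$ over a
hypersurface. That every non-zero object generates is known from the
classification theorems of Takahashi \cite{Tak} and Stevenson \cite{Ste}. Our
contribution is the proof: the observation that the induction can be run on the
morphism complex itself, where it does the work of both halves of the original
argument.

\section{Matrix factorizations}
\label{sect.mf}

Except in Subsection \ref{subsect.nonlocal}, $(R,\m)$ is a regular local
$k$-algebra of dimension $n$ with residue field $k$, and $0\ne w\in\m$. We
write $S=R/w$ and choose minimal generators $x_1,\dots,x_n$ of $\m$. They form
a regular sequence. All complexes are $\Zt$-graded, and $\HH^*$ denotes the sum
of the two cohomology modules.

\subsection{Morphism complexes}

An object of $\MF^\infty(R,w)$ is a free $\Zt$-graded $R$-module $X$, of any
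rank, with an odd $R$-linear endomorphism $d$ such that $d^2=w\id_X$. For two
objects $X,Y$ and an ideal $I\subset R$, the module $\Hom_R(X,Y/IY)$ is a
complex with differential
\[
D(f)=d f-(-1)^{|f|}f d .
\]
The case $I=0$ gives the morphism complexes. The homotopy category
$[\MF^\infty(R,w)]$ is triangulated, its coproducts are direct sums, and its
morphisms $X\to Y[i]$ are the elements of $\HH^i\Hom_R(X,Y)$. In particular,
$Y\cong0$ if and only if $\Hom_R(Y,Y)$ is acyclic. Such a $Y$ is called
\emph{contractible}.

Since $w\in\m$, the \emph{fibre} $X/\m X$ is a complex of $k$-vector spaces.

\subsection{Compact generators}

An object $G$ of a triangulated category with coproducts is \emph{compact} if
$\Hom(G,-)$ preserves coproducts. It is a \emph{generator} if no proper
strictly full triangulated subcategory closed under coproducts contains it. We
use the following general criterion, as does \cite{Dyc}.

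\begin{lem}[{\cite[Lemma 2.2.1]{SS}}]\label{criterion}
A compact object $G$ of a triangulated category with coproducts is a generator
if and only if every object $Y$ with $\Hom(G,Y[i])=0$ for all $i\in\mathbb Z$
is zero.
\end{lem}

A factorization $G$ of finite rank is compact in $[\MF^\infty(R,w)]$, because
both $\Hom_R(G,-)$ and cohomology commute with direct sums.

\subsection{The stabilized residue field}

Write $w=\sum_i x_iw_i$ and let $e_1,\dots,e_n$ be the standard basis of $R^n$.
The \emph{stabilized residue field} is Eisenbud's Koszul factorization
\cite[Section 7]{Eis}
\[
k^{\stab}=\Bigl({\textstyle\bigwedge^*}R^n,\ \
\sum_i x_i\,\iota_i+\sum_i w_i\,e_i\wedge-\Bigr),
\]
where $\iota_i$ is contraction with the $i$-th dual basis vector. It has rank
$2^n$. If $w\in\m^2$, then all $w_i$ lie in $\m$, because the $x_i$ are
linearly independent in $\m/\m^2$. In this case the fibre of $k^{\stab}$ has
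zero differential, so it is not acyclic. We need to know nothing else about
$k^{\stab}$.

\section{The singular locus}
\label{sect.sing}

Following \cite[Section 3.1]{Dyc}, we say that $(R,w)$ has \emph{isolated
singular locus} if there are $k$-linear derivations
$\partial_1,\dots,\partial_n$ of $R$ with
\begin{equation}\label{isolated}
\dim_k R/(w,\partial_1w,\dots,\partial_nw)<\infty .
\end{equation}
Equivalently, the ideal $(w,\partial_1w,\dots,\partial_nw)$ contains $\m^N$ for
some $N$. The hypothesis enters only through the next lemma.

\begin{lem}\label{nilpotent}
Assume \eqref{isolated}. Then $\m^N$ annihilates $\HH^*\Hom_R(X,Y/IY)$ for all
objects $X,Y$ of $\MF^\infty(R,w)$ and all ideals $I$.
\end{lem}

\begin{proof}
Suppose $r\id_X=dh+hd$ for an odd $R$-linear endomorphism $h$ of $X$. Then
every homogeneous cycle $f$ satisfies $D(fh)=(-1)^{|f|}rf$, so $r$ annihilates
the cohomology. It suffices to find such an $h$ for $r=w$ and for
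$r=\partial_jw$.

For $r=w$, let $h$ be $d$ on the even part of $X$ and zero on the odd part. For
$r=\partial_jw$, choose a homogeneous basis of $X$ and let $\nabla\colon X\to X$
apply $\partial_j$ to each coordinate. By the Leibniz rule, $h=\nabla d-d\nabla$
is $R$-linear, and
\[
dh+hd=\nabla d^2-d^2\nabla=(\partial_jw)\id_X. \qedhere
\]
\end{proof}

\section{Generators}
\label{sect.gen}

\begin{theo}\label{generator}
Let $(R,w)$ have isolated singular locus. Then $k^{\stab}$ is a compact
generator of $[\MF^\infty(R,w)]$. So is every non-contractible factorization of
finite rank.
\end{theo}

The proof rests on a single proposition.

\subsection{Passing to the fibre}

\begin{prop}\label{fibre}
Assume \eqref{isolated}, and let $X,Y$ be objects of $\MF^\infty(R,w)$. Then
$\Hom_R(X,Y)$ is acyclic if and only if at least one of $X/\m X$ and $Y/\m Y$
is acyclic.
\end{prop}

\begin{proof}
For $0\le i\le n$ put $Y_i=Y/(x_1,\dots,x_i)Y$ and $C_i=\Hom_R(X,Y_i)$. Since
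$Y$ is free and $x_1,\dots,x_n$ is a regular sequence, the sequences
\begin{equation}\label{sesY}
0\longrightarrow Y_{i-1}\xrightarrow{\ x_i\ }Y_{i-1}\longrightarrow Y_i
\longrightarrow0
\end{equation}
are exact. Since $X$ is free, they induce exact sequences of complexes
\begin{equation}\label{sesC}
0\longrightarrow C_{i-1}\xrightarrow{\ x_i\ }C_{i-1}\longrightarrow C_i
\longrightarrow0 .
\end{equation}
By the long exact sequence, $C_i$ is acyclic if and only if $x_i$ acts
bijectively on $\HH^*C_{i-1}$. By Lemma \ref{nilpotent} this action is
nilpotent, so it is bijective if and only if $\HH^*C_{i-1}=0$. Hence
$C_0=\Hom_R(X,Y)$ is acyclic if and only if $C_n=\Hom_k(X/\m X,Y/\m Y)$ is
acyclic.

A complex of vector spaces is homotopy equivalent to its cohomology. Therefore
\[
\HH^*C_n\cong\Hom_k\bigl(\HH^*(X/\m X),\,\HH^*(Y/\m Y)\bigr),
\]
and this space is zero if and only if one of its two arguments is zero.
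\end{proof}

\subsection{Proof of the theorem}
\label{subsect.proof}

Proposition \ref{fibre} with $X=Y$ says that, for $Y$ of any rank,
\begin{equation}\label{detect}
Y\text{ is contractible}\quad\Longleftrightarrow\quad Y/\m Y\text{ is acyclic.}
\end{equation}
Let $G$ be a non-contractible factorization of finite rank. It is compact, and
$G/\m G$ is not acyclic by \eqref{detect}. If $\Hom_R(G,Y)$ is acyclic, then
$Y/\m Y$ is acyclic by Proposition \ref{fibre}, and so $Y$ is contractible by
\eqref{detect}. By Lemma \ref{criterion}, $G$ is a generator.

If $w\in\m^2$, this applies to $G=k^{\stab}$, whose fibre is not acyclic.

In the nonsingular case $w\notin\m^2$, we check that every object $Y$ is
contractible, so that any object generates. We may take $x_1=w$ in
\eqref{sesY}. The complex $Y_1=Y/wY$ is acyclic: if $dy=wz=d(dz)$, then $y=dz$,
because $d^2=w\id_Y$ forces $d$ to be injective. By \eqref{sesY}, the complexes
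$Y_2,\dots,Y_n=Y/\m Y$ are acyclic in turn, and \eqref{detect} applies. \qed

\begin{rem}
One can also define $k^{\stab}$ as the finite rank factorization which
corresponds to $k$ in the singularity category of $S$. The proof covers this
definition without any comparison to the Koszul model. Indeed, if $w\in\m^2$,
then $S$ is not regular, so $k$ has infinite projective dimension over $S$ and
the corresponding factorization is not contractible.
\end{rem}

\subsection{Nonlocal ambient ring}
\label{subsect.nonlocal}

The same proof gives the nonlocal statement \cite[Corollary 4.12]{Dyc}. In this
subsection $R$ is a noetherian $k$-algebra, $\Omega_{R/k}$ is finitely generated
and projective, and $w\in R$. We assume that the zero scheme of $dw$ in
$\Spec(R/w)$ has exactly one point $\s$, that $R/\s=k$, that $R_\s$ is regular,
and that $w\neq0$ in $R_\s$. This is the setting of condition (A) in
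\cite[Section 3.2]{Dyc}. Factorizations now have projective components, and
finite rank means finitely generated. The stabilization $k^{\stab}$ of $R/\s$
is a finite rank factorization whose localization at $\s$ is homotopy
equivalent to the stabilized residue field of $(R_\s,w)$.

\begin{theo}
Under these assumptions, every finite rank factorization $G$ for which $G/\s G$
is not acyclic is a compact generator of $[\MF^\infty(R,w)]$. In particular,
$k^{\stab}$ is a compact generator.
\end{theo}

\begin{proof}
The ideal of the zero scheme is generated by $w$ and the elements $\partial w$,
where $\partial$ runs through the $k$-linear derivations of $R$. It therefore
contains some power $\s^N$. Lemma \ref{nilpotent} holds with $\s$ in place of
$\m$: write $X$ as a graded summand of a free module, and define $\nabla$ by
including, applying $\partial$ to the coordinates, and projecting back.

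Choose $x_1,\dots,x_n\in\s$ which minimally generate $\s R_\s$, and define
$Y_i$ and $C_i$ as before. The module $\s/(x_1,\dots,x_n)$ and the kernels of
$x_i$ on $R/(x_1,\dots,x_{i-1})$ are finitely generated and vanish at $\s$. So
one element $u\notin\s$ annihilates all of them. As $X$ and $Y$ are projective,
$u$ also annihilates the kernel of $x_i$ on $C_{i-1}$ and the kernel of the
surjection $C_n\to\Hom_k(X/\s X,Y/\s Y)$. After localizing at $\s$, the
sequences \eqref{sesC} are thus exact, and this surjection is an isomorphism.
Localization does not change $\HH^*C_i$, which is annihilated by $\s^N$. The
proof of Proposition \ref{fibre} now applies to the complexes $(C_i)_\s$, and
the first claim follows as in Subsection \ref{subsect.proof}.

Finally, $w\in\s^2$, because $dw$ vanishes in
$\Omega_{R/k}\otimes_Rk\cong\s/\s^2$. The fibre of $k^{\stab}$ can be computed
over $R_\s$, so it is not acyclic.
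\end{proof}

\section{Applications}
\label{sect.app}

We return to a local pair $(R,w)$ with isolated singular locus. Our first
corollary is \cite[Corollary 5.4]{Dyc}.

\begin{cor}
An even cycle $f\in\Hom_R(X,Y)$ is an isomorphism in $[\MF^\infty(R,w)]$ if and
only if the induced map $X/\m X\to Y/\m Y$ is a quasi-isomorphism.
\end{cor}

\begin{proof}
Apply \eqref{detect} to the cone of $f$.
\end{proof}

The Homological Nakayama Lemma for isolated singularities, the main step of the
original proof, also becomes a consequence.

\begin{cor}
Let $X=X^0\oplus X^1$ be a factorization of any rank, and let
$M=\coker(d\colon X^1\to X^0)$. If $\Tor_1^S(k,M)=\Tor_2^S(k,M)=0$, then $M$ is
a free $S$-module.
\end{cor}

\begin{proof}
The complex $X/wX$ is acyclic, by the argument in Subsection
\ref{subsect.proof}, so it unrolls to a periodic $S$-free resolution of $M$.
The hypothesis thus says that $X/\m X$ is acyclic. By \eqref{detect} there is
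an $h$ with $dh+hd=\id_X$. The maps $M\to X^1/wX^1$ and $X^1/wX^1\to M$ induced
by $d$ and $h$ compose to $\id_M$. Hence $M$ is projective over $S$, and
projective modules over a local ring are free \cite{Kap}.
\end{proof}

\end{document}
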